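# Ballistic energy transport and the breakdown of many-body localization in a slowly varying potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider spinless fermions with nearest-neighbor interaction $V$ in the slowly varying potential $U_j=\lambda\cos(\pi\alpha j^s+\phi)$, $0<s<1$. Numerical work has suggested many-body localization (MBL) above a finite $\lambda$, with thermal clusters limited to the local period $\sim L^{1-s}$. We prove that at infinite temperature and half filling this confinement fails for every $V\neq0$, every $\lambda$ and every $s$: energy moves ballistically across arbitrarily many periods. For $|V|\ge2$ the ballistic range exceeds the period by a power of $L$. For $|V|>2$ and $s<1/13$, it is a finite fraction of the chain, and the eigenstates have volume-law energy fluctuations. In this regime there is no MBL at any potential strength. The proofs use a conserved charge of the clean chain that carries energy but feels no average force from the potential.

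## I. Introduction

An isolated interacting system usually acts as its own heat bath. MBL is the proposed exception, in which a strong inhomogeneous potential holds energy in place even at infinite temperature [1]. Its fate in the thermodynamic limit is hard to decide numerically, because the apparent critical potential drifts with system size and thermal regions may destabilize the phase [2].

The slowly varying (SV) potential is a deterministic setting for this question. Without interactions, all states are localized for $\lambda>2$, and each extends over part of one period [3]. Following small-size studies [4], Li, Tu and Das Sarma [5] combined exact diagonalization with a real-space renormalization group (RG). They found an effective MBL transition, above which the largest thermal cluster grows as $L^{d_{\rm MBL}}$ with $d_{\rm MBL}\approx1-s$. They left the thermodynamic limit open. Later analytic work counted resonances in a variant with random long-range interactions [6]. We know of no rigorous result on transport in the interacting model.

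Here we prove that, for any nonzero interaction, the barriers of the potential do not confine energy. The mechanism is suggested by generalized hydrodynamics. Far from the origin the system is locally an XXZ chain under a weak force. That force acts on a quasiparticle through its dressed charge [7], and at half filling the interaction screens this charge completely for some or all species [8]. We establish this neutrality at the operator level, without hydrodynamic assumptions. For $|V|<2$ we derive a fusion identity for spin currents. For $|V|\ge2$ we use a recent spin-transport bound of Takasan [9].

All results concern $L\to\infty$ at fixed parameters. They are compatible with an effective transition at the sizes studied in Ref. [5].

Section II states the results. Section III reduces them to the existence of a neutral charge. Sections IV and V treat $|V|\ge2$ and $0<|V|<2$, and Sec. VI concludes. Two technical lemmas are proved in the appendices.

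## II. The model

With unit hopping,
$$H=\sum_{j<L}\big(c_j^\dagger c_{j+1}+c_{j+1}^\dagger c_j+Vn_jn_{j+1}\big)+\sum_jU_jn_j .$$
The map $c_j\to(-1)^jc_j$ sends $H(\lambda,V)$ to $-H(-\lambda,-V)$, so we may take $V>0$ in the proofs. Up to a constant, the Jordan–Wigner transformation gives
$$H=\sum_{j<L}h_j+\sum_j\mu_jS_j^z,\qquad h_j=\sigma_j^+\sigma_{j+1}^-+\sigma_j^-\sigma_{j+1}^++\tfrac\Delta2\sigma_j^z\sigma_{j+1}^z,$$
where $\Delta=V/2$, and $\mu_j=U_j+V$ away from the two end sites. Put $\ell=L^{1-s}$ and $F_j=U_{j+1}-U_j$. For $j\ge L/5$,
$$|F_j|\le C/\ell,\qquad |F_{j+1}-F_j|\le C/\ell^2. \tag{1}$$
Constants $c,C>0$ may depend on $V,\lambda,\alpha,s$, but not on $L$ or $\phi$.

Let $\tau$ be the normalized trace, which is concentrated at half filling, and let $\|A\|_p=\tau(|A|^p)^{1/p}$. The energy to the left of a cut is $H_j=\sum_{i<j}h_i+\sum_{i\le j}\mu_iS_i^z$. We study the energy transferred across the cut and its fluctuation in any eigenbasis $|n\rangle$:
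$$\mathcal E_j(t)=\|H_j(t)-H_j\|_2^2,\qquad \mathcal V_j=2^{-L}\sum_n\big[\langle n|H_j^2|n\rangle-\langle n|H_j|n\rangle^2\big].$$
Expanding in eigenstates gives $\mathcal E_j(t)\le4\mathcal V_j\le CL$.

The quantity $\mathcal V_j$ bounds the localization length from below. Let $\bar H_j$ be the diagonal part of $H_j$. Since $H_j-\bar H_j$ is orthogonal to $H$, and $H_j$ is orthogonal to $H-H_j$,
$$\mathcal V_j=\tau\big[\bar H_j\,(H-H_j)\big].$$
Call the chain *localized with length* $\xi\ge1$ if, for all $j$ and $r\ge0$, the part of $\bar H_j$ acting beyond site $j+r$ has 2-norm at most $C\sqrt\xi\,e^{-r/\xi}$. This expresses the confinement of energy to clusters of size $\xi$. Splitting $H-H_j$ into blocks of length $\xi$ then gives $\mathcal V_j\le C'\xi$.

We say that transport is *ballistic on the scale* $\Lambda$ if every interval $I\subset[L/4,3L/4]$ of $\Lambda$ sites satisfies
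$$\max_{0\le t\le\Lambda}\ \frac1\Lambda\sum_{j\in I}\mathcal E_j(t)\ \ge\ c\Lambda . \tag{2}$$
This is the largest possible order. Indeed, replacing $H_j$ by its average over $\Lambda$ neighboring cuts shows that $\mathcal E_j(t)\le C\Lambda$ for $t\le\Lambda$.

**Theorem 1.** Fix $V\ne0$, $\lambda$, $\alpha$ and $0<s<1$. There are $c,\Lambda_0>0$ such that, for every $K$ and all $L\ge L_0(K)$, Eq. (2) holds for $\Lambda_0\le\Lambda\le K\ell$.

**Theorem 2.** Let $\theta<1/12$ if $|V|>2$, or $\theta<1/18$ if $|V|=2$. For all large $L$, Eq. (2) holds for $\Lambda_0\le\Lambda\le\ell^{1+\theta}$.

Let $\bar{\mathcal V}$ be the mean of $\mathcal V_j$ over $L/4\le j\le3L/4$. Tiling this range with intervals gives the following.

**Corollary.** At every potential strength $\lambda$:

1. If $V\ne0$, then $\bar{\mathcal V}/L^{1-s}\to\infty$.
2. If $|V|\ge2$, then $\bar{\mathcal V}\ge c\min\{L,L^{(1-s)(1+\theta)}\}$.
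3. If $|V|>2$ and $s<1/13$, or $|V|=2$ and $s<1/19$, then $\bar{\mathcal V}\ge cL$.

Any localization length $\xi$ obeys the same lower bounds. In case 3 the chain is therefore not localized with any $\xi=o(L)$.

## III. Energy transport from a neutral charge

### A. Extensive operators

On the infinite chain, expand operators in *strings*, the orthonormal products of $1,\sqrt2\sigma^\pm,\sigma^z$. Let $T$ be the shift by one site. The *anchored* form of a number-conserving operator is obtained by dropping the identity and translating each string to start at site 0. We write $O\simeq O'$ when the anchored forms agree.

Anchored operators span a Hilbert space $\mathcal H$ [10] with norm $\|\cdot\|$. For traceless operators its inner product is $\langle O,O'\rangle=\sum_x\tau(O^\dagger T^xO')$. For anchored $O$, set $O[a]=\sum_xa_xT^xO$, so that $\|O[a]\|_2=|a|\,\|O\|$, where $|a|^2=\sum_x a_x^2$. Let $\mathsf n$ multiply each string by its length.

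An operator is *quasilocal* if it can be approximated on $[-n,n]$ with error $O(n^{-k})$ in $\|\cdot\|_p$, for all finite $k$ and $p$. These operators form an algebra by Hölder's inequality. The Lieb–Robinson bound [11] shows that local dynamics preserves it. Define
$$\mathcal L_GO=\sum_xi[T^xG,O],\qquad \mathcal L=\mathcal L_{h_0},\qquad \mathcal DO=i\Big[\sum_xxS_x^z,O\Big].$$
Modulo $\simeq$, the expression $\mathcal L_GO$ is a Lie bracket and $\mathcal D$ is a derivation of it. For Hermitian $G$, $\mathcal L_G$ is skew-symmetric. We have $\|\mathcal LO\|\le C\|\mathsf nO\|$ and $\|\mathcal DO\|\le\|\mathsf n^2O\|$.

Now let $G$ be local and Hermitian. Only a bounded number of terms in $\mathcal L_G$ can move an end of a string, and they move it a bounded distance. This has three consequences.

First, $\mathcal L_G$ preserves length up to a bounded operator. It is therefore essentially skew-adjoint on local operators, and conjugation by $e^{\vartheta\mathsf n}$ gives
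$$\|e^{\vartheta\mathsf n}e^{t\mathcal L}O\|\le e^{C\vartheta|t|}\|e^{\vartheta\mathsf n}O\|,\qquad0\le\vartheta\le1. \tag{3}$$
We write $P$ for the projection onto $\ker\mathcal L$. It is the time average of $e^{t\mathcal L}$.

Second, for anchored $O$, with $\mathcal LO$ also put in anchored form,
$$\big\|\mathcal L(O[a])-(\mathcal LO)[a]\big\|_2\le C|\nabla a|\,\|O\|. \tag{4}$$

Third, the generator at wave number $k$ differs from $\mathcal L_G$ by a trigonometric polynomial in $k$ with bounded coefficients. Differentiating at $k=0$ gives, for local traceless $O,O'$,
$$\mathcal M_t(O,O'):=\sum_xx\,\tau\big(O^\dagger e^{t\mathcal L_G}T^xO'\big)=\int_0^t\langle O,e^{(t-t')\mathcal L_G}v_G\,e^{t'\mathcal L_G}O'\rangle\,dt'+O(1). \tag{5}$$
Here $v_G$ is a bounded operator. The remainder is bounded in $t$, and it vanishes if $O$ and $O'$ are anchored.

### B. A criterion for ballistic transport

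Let $q_3=i[h_1,h_0]$. Up to sign, this is the energy-current density of the clean chain. The next argument adapts Mazur's bound [12] to an approximately conserved charge.

**Proposition 3.** Let $q$ be quasilocal, Hermitian, number conserving and even under spin flip, with $\mathcal Lq\simeq0$ and $\langle q_3,q\rangle\neq0$. Let $w$ be anchored, Hermitian and number conserving, with length at most $r\le\ell^{1/2}$ and $\|w\|\le\ell^{1/2}$. Put
$$\Gamma=\ell^{-1}\|\mathcal Dq-\mathcal Lw\|+\ell^{-2}\big(1+r^2\|w\|\big).$$
For large $L$, Eq. (2) holds for $\Lambda_0\le\Lambda\le1/\Gamma$, with $c$ and $\Lambda_0$ independent of $w$.

*Proof.* Anchor $q$ and discard its strings longer than $\ell^{1/2}$. This changes $q$, $\mathcal Lq$ and $\mathcal Dq$ by $O(\ell^{-2})$. Let $0\le\chi_j\le1$ be a fixed smooth bump, rescaled to $I$, and define
$$N=q[\chi]-w[\chi F],\qquad E=\Lambda^{-1}\sum_j\chi_jH_j .$$

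A string of length $n$ starting at $x$ is an eigenvector of $i[\sum_j\mu_jS_j^z,\cdot\,]$. By Eq. (1), its eigenvalue is $O(n^2/\ell)$, and it differs by $O(n^3/\ell^2)$ from $F_x$ times the eigenvalue of $\mathcal D$. Together with Eq. (4), this shows that $\dot N=(\mathcal Dq-\mathcal Lw)[\chi F]$ up to an error of 2-norm at most
$$C\sqrt\Lambda\,\big[\Lambda^{-1}+\ell^{-2}(1+r^2\|w\|)\big].$$
For $\Lambda\le1/\Gamma$ we thus have $\|\dot N\|_2\le C\Lambda^{-1/2}$. Also $\|N\|_2\le C\Lambda^{1/2}$.

Next, $\dot H_j=T^{j-1}q_3+\mu_j\,i[h_j,S_j^z]$, and the last term is odd under spin flip. Hence $\|\dot E\|_2\le C\Lambda^{-1/2}$ and
$$\tau(N\dot E)=\langle q_3,q\rangle\,\Lambda^{-1}\sum_j\chi_{j-1}\chi_j+O(\ell^{-1/2}).$$
After choosing the sign of $N$, this is at least some $c_0>0$. It follows that
$$\tau[N\dot E(t)]=\tau[N(-t)\dot E]\ge c_0-Ct/\Lambda .$$
Integrate up to $t=c_1\Lambda$ with $c_1$ small. The Cauchy–Schwarz inequality gives $\|E(t)-E\|_2^2\ge c\Lambda$. By convexity, the left side is at most $\Lambda^{-1}\sum_{j\in I}\mathcal E_j(t)$. ∎

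Call such a charge $q$ *neutral* if $P\mathcal Dq=0$. Then $\mathcal Dq$ lies in the closure of the range of $\mathcal L$. For each $K$ there is thus a local $w$, independent of $L$, with $\|\mathcal Dq-\mathcal Lw\|\le1/(2K)$. Projecting onto the Hermitian part, we may take $w$ Hermitian. **A neutral charge therefore implies Theorem 1.**

### C. The boost operator

Let $B=\sum_xxh_x$ and $\mathcal B=i[B,\cdot\,]$. The operators $Q_2=\sum_xh_x$ and $Q_{n+1}=i[B,Q_n]$ are mutually commuting local charges. Up to nonzero factors and additive constants, they are the logarithmic derivatives of the six-vertex transfer matrix [13]. Let $q_n$ be their densities, in agreement with $q_3$ above, and put $\mathcal L_n=\mathcal L_{q_n}$.

Since $[\mathcal B,\mathcal L_n]=\mathcal L_{n+1}$ commutes with $\mathcal L_n$,
$$t\,\mathcal L_{n+1}e^{t\mathcal L_n}=\mathcal Be^{t\mathcal L_n}-e^{t\mathcal L_n}\mathcal B,\qquad \mathcal BT^xO=T^x(\mathcal BO+x\mathcal LO). \tag{6}$$
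These identities give a virial theorem, in the spirit of commutator methods in spectral theory [14].

**Lemma 4.** $P\mathcal L_nO=0$ for all $n\geq2$ and all quasilocal $O$.

*Proof.* By truncation it suffices to treat local $O$. The case $n=2$ is immediate. Assume the claim for $n$, so that $\ker\mathcal L\subset\ker\mathcal L_n$. Apply Eq. (6) to $T^xO'$, pair with $O$, and sum over $x$:
$$t\langle\mathcal L_{n+1}O,e^{t\mathcal L_n}O'\rangle=\langle\mathcal BO,e^{t\mathcal L_n}O'\rangle+\langle O,e^{t\mathcal L_n}\mathcal BO'\rangle+\mathcal M_t(O,\mathcal LO').$$
Divide by $t$, use Eq. (5), and average over large times. If $P_n$ projects onto $\ker\mathcal L_n$, we obtain
$$|\langle\mathcal L_{n+1}O,P_nO'\rangle|\le C\|O\|\,\|\mathcal LO'\|.$$
Local operators form a core for $\mathcal L$, so $O'$ may be any element of $\ker\mathcal L$. For these, $P_nO'=O'$ and the right side vanishes. ∎

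## IV. Delocalization for $|V|\ge2$

Let $J=i[h_0,S_1^z]$ be the spin-current density, and set $W(t)=\int_0^te^{t'\mathcal L}J\,dt'$. Takasan [9, Eqs. (4), (6) and (27)] proved that, for large $t$,

- $\|W(t)\|^2\le Ct\log^2(2t)$ if $\Delta>1$;
- $\|W(t)\|^2\le C_\varepsilon t^{4/3+\varepsilon}$ for every $\varepsilon>0$ if $\Delta=1$.

Thus $\|W(t)\|\le C(1+t)^\beta$ for any $\beta>1/2$ in the first case and any $\beta>2/3$ in the second. We take $\beta<1$.

We transfer this bound to the force $A=\mathcal Dq_3$ on the energy current. Put $C_A(t)=\langle A,e^{t\mathcal L}A\rangle$. The continuity equation gives the following identities, valid when paired with a quasilocal operator:
$$\sum_xx\,\mathcal LS_x^z=\sum_xT^xJ,\qquad\sum_xx\,\mathcal BS_x^z=\sum_xx\,T^xJ,\qquad\sum_xx\,\mathcal L_3S_x^z=-\sum_xT^xA .$$
Apply the first identity in Eq. (6), with $n=2$, to $xS_x^z$. Pairing with $A$ and summing over $x$ gives
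$$t\,C_A(t)=\text{const}+\langle\mathcal BA,W(t)\rangle+\mathcal M_t(A,J).$$
Both $A$ and $J$ are anchored, so Eq. (5) yields
$$\int_0^t\mathcal M_{t'}(A,J)\,dt'=\int_0^t\langle A,e^{t'\mathcal L}v_{h_0}W(t-t')\rangle\,dt'=O(t^{1+\beta}).$$
Hence $\int_0^tt'C_A(t')\,dt'=O(t^{1+\beta})$. Integration by parts gives $\int_0^tC_A(t')\,dt'=O(t^\beta)$.

Now set $w=-\int_0^\infty e^{-\delta t}e^{t\mathcal L}A\,dt$. Then
$$A-\mathcal Lw=-\delta w,\qquad\delta\|w\|^2=\int_0^\infty e^{-\delta t}C_A(t)\,dt\le C\delta^{-\beta}.$$
Equation (3) also gives $\|e^{c\delta\mathsf n}w\|\le C/\delta$.

Choose $\delta=\ell^{-1/3}$ and truncate $w$ at length $r=\ell^{1/3}\log^2\ell$. The resulting errors in $w$ and $\mathcal Lw$ are smaller than any power of $\ell$. Proposition 3 applies with $q=q_3$, and
$$\Gamma\le C\,\ell^{-1-(1-\beta)/6}\log^4\ell .$$
Taking $\beta$ close to $1/2$ or $2/3$ proves Theorem 2. It also proves Theorem 1 for $|V|\ge2$. ∎

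## V. A neutral charge for $0<|V|<2$

Write $\Delta=\cos\gamma$ with $0<\gamma<\pi/2$, and $g=\sin\gamma$. In this regime spin transport is ballistic, so the argument of Sec. IV is unavailable.

We instead combine the spin-$\frac12$ and spin-1 charges of Ref. [15]. The choice of combination is guided by string–charge duality [16]. Auxiliary-spin expressions for currents go back to Ref. [17] and are also used in Ref. [9].

### A. Spin stored in an auxiliary space

Let $R(z)$ act on an auxiliary spin a and one site. It is the identity on parallel spins, and on antiparallel spins it equals
$$\frac1{\sin(\gamma+z)}\begin{pmatrix}\sin z&g\\g&\sin z\end{pmatrix}.$$
Thus $R(z)^{-1}=R(-z)$ and $R(z)^\dagger=R(\bar z)$.

Take $M=R_{{\rm a},j}\cdots R_{{\rm a},j-n}$. Define $m_j^+,m_j^0,m_j^-$ as the $n\to\infty$ limits of the normalized auxiliary trace of $M^{-1}\sigma_{\rm a}M$, for $\sigma=\sigma^+,\sigma^z,\sigma^-$. An omitted site index means $j=0$. With $d=\sin(\gamma+z)\sin(\gamma-z)$, conjugation by one $R$ gives
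$$\begin{aligned}d\,m_j^\pm&=-\sin z\,\sin(z\mp\gamma\sigma_j^z)\,m_{j-1}^\pm+g\big(g\cos z\mp\Delta\sin z\;m_{j-1}^0\big)\sigma_j^\pm,\\ d\,m_j^0&=-\sin^2\!z\;m_{j-1}^0+g^2\sigma_j^z-2g\sin z\,\big(m_{j-1}^+\sigma_j^--m_{j-1}^-\sigma_j^+\big).\end{aligned}\tag{7}$$

For the column vector $\mathbf m=(m^+,\sqrt{\Delta/2}\,m^0,m^-)$, this reads $\mathbf m_j=\mathsf L_j\mathbf m_{j-1}+\mathbf b_j$. The entries of $\mathbf b_j$ are traceless operators on site $j$. With $\kappa=g\sqrt{2\Delta}$,
$$\mathsf L=-\frac{\sin z}{d}\begin{pmatrix}\sin(z-\gamma\sigma^z)&\kappa\sigma^+&0\\\kappa\sigma^-&\sin z&-\kappa\sigma^+\\0&-\kappa\sigma^-&\sin(z+\gamma\sigma^z)\end{pmatrix}.$$
Therefore
$$\mathbf m=\sum_{n\ge0}\mathsf L_0\mathsf L_{-1}\cdots\mathsf L_{1-n}\,\mathbf b_{-n}. \tag{8}$$
Since $\mathsf L(0)=0$, every Taylor coefficient of $\mathbf m$ at $z=0$ is local. Term by term, $m^\pm(z)^\dagger=m^\mp(-\bar z)$ and $m^0(z)^\dagger=m^0(-\bar z)$.

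The matrix $\mathsf L$ commutes with $\mathsf S+S^z$, where $\mathsf S={\rm diag}(-1,0,1)$. It is invariant under a spin flip combined with $(m^+,m^0,m^-)\to(m^-,-m^0,m^+)$. Apart from the prefactor $-\sin z/d$, it consists of two $1\times1$ blocks equal to $\sin(z+\gamma)$ and two blocks equivalent to
$$\begin{pmatrix}\sin(z-\gamma)&\kappa\\\kappa&\sin z\end{pmatrix}. \tag{9}$$
This block has determinant $\sin(z+\gamma)\sin(z-2\gamma)$.

**Lemma 5.** $\mathsf L$ is unitary for $z=\gamma/2+iu$ with $u$ real, and $\|\mathsf L\|_\infty<1$ for $0\le z<\gamma/2$. There are $\epsilon_0,u_0>0$ such that
$$\|\mathsf L(\gamma/2-\epsilon+iu)\|_\infty\le1-c\epsilon\qquad(0\le\epsilon\le\epsilon_0,\ |u|\le u_0).$$

*Proof.* On the line $z=\gamma/2+iu$ we have $\sin(z-\gamma)=-\overline{\sin z}$ and $|\sin z|^2+\kappa^2=|\sin(z+\gamma)|^2$. This gives unitarity.

For real $z=\gamma/2-y\in[0,\gamma/2]$, the eigenvalues of block (9) are
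$$-\sin y\cos\tfrac\gamma2\pm\big(\cos^2\!y\,\sin^2\tfrac\gamma2+\kappa^2\big)^{1/2}.$$
Their moduli are at most
$$\sin y\cos\tfrac\gamma2+\sin\tfrac{3\gamma}2\le\frac{g^2}{\sin(\gamma/2)}-\sin z\le\frac d{\sin(\gamma/2)}.$$
The $1\times1$ blocks obey the same final bound. Hence $\|\mathsf L\|_\infty\le\sin z/\sin(\gamma/2)$.

The matrix $(1-\mathsf L^\dagger\mathsf L)/\epsilon$ extends continuously to $\epsilon=0$. The bound just proved makes it positive definite at $\epsilon=u=0$. Continuity gives the last claim. ∎

Let $\Omega$ be the component of $\{z:\|\mathsf L(z)\|_\infty<1\}$ containing 0. It includes the region of Lemma 5 with $\epsilon>0$. The series (8) converges exponentially and is analytic on $\Omega$. By taking adjoints, the same holds on $-\bar\Omega$.

### B. A fusion identity

**Lemma 6.** For $z\in\Omega$ and $z'\in-\bar\Omega$, the operator
$$Y(z,z')=2\sin(\gamma-z+z')\big[m^-(z')m^+(z)-m^+(z')m^-(z)\big]+g\big[m^0(z)+m^0(z')\big]$$
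satisfies $PY=0$.

*Proof.* Let $\mathcal I$ be the span of all $(T-1)O$ and $\mathcal L_nO$ with $O$ local. Lemma 4 gives $P\mathcal I=0$. Equation (6) and $[\mathcal B,\mathcal L_n]=\mathcal L_{n+1}$ give $\mathcal B\mathcal I\subset\mathcal I$.

At $z'=0$ the operators $m(z')$ are the Pauli operators at site 0. The first line of Eq. (7) gives
$$d\,(\sigma_0^-m^+-\sigma_0^+m^-)=\sin z\,\sin(\gamma-z)\,(m_{-1}^+\sigma_0^--m_{-1}^-\sigma_0^+)-g^2\cos z\,\sigma_0^z-g\Delta\sin z\;m_{-1}^0 .$$
Eliminate the bracket on the right using the second line of Eq. (7). The result is $-\frac g2\sin(\gamma+z)(m^0+\sigma_0^z)$ plus a scalar multiple of $m_0^0-m_{-1}^0$. Thus $Y(z,0)$ is a multiple of $m_0^0-m_{-1}^0$, and its Taylor coefficients lie in $\mathcal I$.

The Sutherland relation [18] is
$$[h_j,R_{j+1}R_j]=g\,\big(R_{j+1}\,\partial_zR_j-(\partial_zR_{j+1})R_j\big).$$
Multiply by $j$ and sum along $M=R_0\cdots R_{-n}$. This gives $[B,M]=g\,\partial_zM$ up to terms at site $-n$. Those terms affect only the $n$th term of Eq. (8), which is $O(z^n)$. So $[B,\mathbf m]=g\,\partial_z\mathbf m$ as a power series.

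The scalar coefficient in $Y$ depends only on $z-z'$. Therefore
$$[B,Y]=g(\partial_z+\partial_{z'})Y .$$
All Taylor coefficients of $Y$ at $(0,0)$ consequently lie in $\mathcal I$. Since $Y$ is an analytic $\mathcal H$-valued function on a connected domain, $PY$ vanishes throughout. ∎

Write ${\rm Re}\,O=(O+O^\dagger)/2$. At $z=\gamma/2-\epsilon+iu$ and $z'=-\bar z$, Lemma 6 becomes
$$g\,P\,{\rm Re}\,m^0=\sin(2\epsilon)\,P\,\mathbf m^\dagger\mathsf S\,\mathbf m . \tag{10}$$
To take the limit $\epsilon\to0$, we need two facts proved in the appendices.

**Lemma 7.** Let $\mathsf U(u)$ be either $R(iu)$ for small real $u$, with $\mathsf S=\sigma^z/2$, or $\mathsf L(\gamma/2+iu)$, with $\mathsf S={\rm diag}(-1,0,1)$. Put $\mathsf M_n=\mathsf U_0\cdots\mathsf U_{1-n}$.

(a) For any auxiliary matrix $Z$, the operator $\mathsf M_n^\dagger Z\mathsf M_n$ converges to an operator that acts trivially on the auxiliary space. Convergence is exponential in every $\|\cdot\|_p$ with $p<\infty$, locally uniformly in $u$.

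(b) The quasilocal Hermitian operators
$$\Psi=\lim_n\mathsf M_n^\dagger\mathsf S\,\mathsf M_n,\qquad X=-i\lim_n\mathsf M_n^\dagger(\partial_u\mathsf U_0)\mathsf U_{-1}\cdots\mathsf U_{1-n}$$
satisfy $\mathcal L_kX\simeq0$ for all $k\geq2$, and
$$\mathcal DX\simeq\partial_u\Psi+\mathcal L_X\Psi. \tag{11}$$

Label the two cases 1 and 2. Then $\Psi_1=m^0/2$, and differentiating $R$ gives
$$X_1(z)\simeq\frac gd\Big[\cos z\,(m_{-1}^+\sigma_0^-+m_{-1}^-\sigma_0^+)+\frac\Delta2m_{-1}^0\sigma_0^z\Big]. \tag{12}$$
This formula continues $X_1$ to $\Omega$. Its Taylor coefficients at 0 are multiples of $q_2,q_3,\dots$ (Appendix A).

**Lemma 8.** After decreasing $\epsilon_0$ if necessary, $P\,{\rm Re}\,m^0(\gamma/2-\epsilon+iu)$ is bounded in $\mathcal H$, uniformly for $0<\epsilon\le\epsilon_0$ and $|u|\le u_0$. As $\epsilon\to0$, it converges weakly to $\frac34P\Psi_2(u)$.

### C. Construction of the charge

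For real $f\in C_c^\infty(-u_0,u_0)$, define
$$q=\lim_{\epsilon\downarrow0}\int f(u)\Big[2\,{\rm Re}\,X_1(\gamma/2-\epsilon+iu)-\tfrac34X_2(u)\Big]du. \tag{13}$$
We verify the hypotheses of Proposition 3 and then neutrality.

*Quasilocality and conservation.* By Lemma 5, the length-$n$ term of Eq. (12) is analytic and has operator norm at most $C(1-c\epsilon)^n$. Extend $f$ off the real axis by
$$\tilde f(u+iy)=\sum_{l\le k}f^{(l)}(u)\frac{(iy)^l}{l!},$$
so that $\bar\partial\tilde f=O(y^k)$. Stokes' theorem on $0\le y\le\epsilon_0/2$ bounds the integral of that term by
$$C_ke^{-cn}+C_k\int_0^{\epsilon_0/2}y^k(1-cy)^n\,dy=O(n^{-k-1}),$$
uniformly for $0\le\epsilon\le\epsilon_0/2$. Hence the limit (13) exists and is quasilocal. It may be interchanged with $\mathcal L$ and $\mathcal D$.

Lemma 7 and analyticity give $\mathcal Lq\simeq0$. The symmetries of $R$ and $\mathsf L$ make $q$ number conserving and even under spin flip.

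*Overlap with the energy current.* Only the length-three term of $X_1$ overlaps $q_3$. Equations (7) and (12) give
$$\langle q_3,X_1(z)\rangle=c_*\,\frac{\sin z\cos z\,(\cos^2z+2\Delta^2)}{d(z)^3},\qquad c_*\ne0 .$$
On the line $z=\gamma/2+iu$, we have $2\,{\rm Re}\,X_1=X_1(z)+X_1(z-\gamma)$. Its overlap with $q_3$ thus continues to a meromorphic function with a pole at $z=\gamma$.

The overlap $\langle q_3,X_2\rangle$ has no pole there. To see this, replace $\mathsf L^\dagger$ by $\mathsf L^{-1}$ and remove the scalar prefactor, which changes $X_2$ only by a constant. By Eq. (9), the remaining matrix and its inverse are regular at $z=\gamma$.

The sum over distant translates of $q_3$ is a geometric series in the map $Z\mapsto\tau_{\rm site}(\mathsf L^{-1}Z\mathsf L)$ on traceless diagonal matrices. This map equals $1-\frac\omega2\mathsf K$, where $\mathsf K$ is the Laplacian of the three-vertex path and
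$$\omega=\frac{\kappa^2}{\sin(z+\gamma)\sin(2\gamma-z)} .$$
The series sums to $2\mathsf K^{-1}/\omega$, which is also regular.

The overlap of $q_3$ with the bracket in Eq. (13), at $\epsilon=0$, is therefore a nonzero analytic function of $u$. We choose $f$ so that $\langle q_3,q\rangle\neq0$.

*Neutrality.* The Taylor coefficients of $\mathcal L_{X_1}\Psi_1$ lie in $\mathcal I$. Equation (11) and analytic continuation then give
$$P\mathcal DX_1(z)=\tfrac i2\,\partial_zPm^0(z)\qquad(z\in\Omega). \tag{14}$$

We claim that $P\mathcal L_{X_2}\Psi_2=0$ as well. Let $\mathcal Z$ be the closed span of $\sigma^z$ and all $P\mathcal Dq_n$. Equation (14) and $m^0(0)=\sigma_0^z$ put $Pm^0(z)$ in $\mathcal Z$. Since $\mathcal Z$ is weakly closed and closed under adjoints, Lemma 8 gives $P\Psi_2\in\mathcal Z$.

Because $X_2$ is conserved, $\mathcal L_{X_2}$ commutes with $e^{t\mathcal L}$. Averaging in time, we obtain for quasilocal $O,O'$
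$$\langle O,P\mathcal L_{X_2}O'\rangle=-\langle\mathcal L_{X_2}O,PO'\rangle. \tag{15}$$
The left side vanishes for $O'=\sigma^z$. It also vanishes for $O'=\mathcal Dq_n$. Indeed, applying $\mathcal D$ to $\mathcal L_{X_2}q_n\simeq0$ gives $\mathcal L_{X_2}\mathcal Dq_n\simeq\mathcal L_n\mathcal DX_2$, and Lemma 4 applies.

Thus $\mathcal L_{X_2}O$ is orthogonal to $\mathcal Z$ for every quasilocal $O$. Taking $O'=\Psi_2$ in Eq. (15) proves the claim.

Finally, use Eqs. (11) and (14) and integrate by parts in $u$:
$$P\mathcal Dq=-\lim_{\epsilon\downarrow0}\int f'(u)\,P\Big[{\rm Re}\,m^0(\gamma/2-\epsilon+iu)-\tfrac34\Psi_2(u)\Big]du=0 .$$
The last equality follows from Lemma 8 and dominated convergence. So $q$ is neutral, which completes the proof of Theorem 1. ∎

## VI. Conclusion

At infinite temperature and half filling, every nonzero interaction lets energy cross arbitrarily many barriers of the SV potential, however high they are. The cluster length therefore cannot be $O(L^{1-s})$. For $|V|\ge2$ its exponent is strictly larger than $1-s$. If in addition $s$ is below the thresholds of the Corollary, no finite critical potential survives the thermodynamic limit.

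The RG of Ref. [5] uses the same entropy density, $\ln2$ per site. It found $d_{\rm MBL}$ slightly above $1-s$ and a faster drift of $\lambda_c$ at smaller $s$. Both trends point in the direction of our theorems.

Several questions remain open. For $|V|<2$, or for larger $s$, we have not excluded localization on a longer subextensive scale. This includes the parameters simulated in Ref. [5]. The proof does not cover other fillings, and it concerns energy rather than particle transport. The exponents in Theorem 2 are unlikely to be optimal. A golden-rule estimate suggests a ballistic range near $\ell^2$, and hence ballistic transport through the whole chain for $s<1/2$, but this remains a conjecture.

## Appendix A: Proof of Lemma 7

*Convergence.* In case 1, part (a) follows from the smallness of $\mathsf L$ near $z=0$.

In case 2, let $\mathcal S_n$ be the span of the auxiliary matrices $\tau_{\rm chain}[\mathsf M_n(1\otimes O)\mathsf M_n^\dagger]$. These spaces increase with $n$, are closed under adjoints, and start from $\mathcal S_0=\mathbb C1$. The maps
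$$\Phi_{\sigma\sigma'}(Z)={\rm tr}_{\rm site}\big[\mathsf U\,(Z\otimes|\sigma\rangle\langle\sigma'|)\,\mathsf U^\dagger\big]$$
send $\mathcal S_n$ into $\mathcal S_{n+1}$.

On the unitary line, $\omega\in(0,1)$ is the transition probability in each $2\times2$ block. In terms of the matrix units $E_{ik}$,
$$(\Phi_{\uparrow\uparrow}-1)1=\omega(E_{33}-E_{11}),\qquad(\Phi_{\uparrow\uparrow}-1)(E_{33}-E_{11})=\omega(E_{11}-E_{22}).$$
So $\mathcal S_2$ contains all diagonal matrices. Also, $\Phi_{\uparrow\downarrow}$ sends $E_{11},E_{33},E_{21}$ to nonzero multiples of $E_{21},E_{32},E_{31}$. Hence $\mathcal S_4$ is the full matrix algebra.

By duality, the auxiliary trace of $\mathsf M_4^\dagger Z\mathsf M_4$ is nonzero whenever $Z\neq0$. Conjugation is an isometry in $\|\cdot\|_2$. The auxiliary-traceless part of $\mathsf M_4^\dagger Z\mathsf M_4$ therefore has norm at most $(1-c)\|Z\|_2$.

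This Hilbert-space bound persists when the entries of $Z$ act on other sites. The part that is trivial on the auxiliary space is unchanged by further conjugations. Iteration proves (a) for $p=2$. Interpolation with the bounded operator norm gives the other $p$.

*Conservation.* On a ring of $n$ sites, the transfer matrix $\mathsf t={\rm tr}_{\rm a}\mathsf M_n$ commutes with every $Q_k$. In case 1 this is standard [13]. In case 2, take the trace of the map $Z\mapsto M^{-1}ZM$ on $2\times2$ matrices. Its triangular form (7) gives
$$1+\mathsf t=[{\rm tr}_{\rm a}M(-\bar z)]^\dagger\,{\rm tr}_{\rm a}M(z),$$
and both factors commute with $Q_k$.

As in Ref. [15], expand $\mathsf t^\dagger\partial_u\mathsf t$ by the product rule. In each term, cut the ring next to the differentiated site. That term is the trace of the map
$$Z\mapsto\mathsf M_n^\dagger Z\,(\partial_u\mathsf U_0)\mathsf U_{-1}\cdots\mathsf U_{1-n}.$$
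The identity component gives $iX$, truncated to the ring. By (a), the traceless components are exponentially small.

Thus $-i\,\mathsf t^\dagger\partial_u\mathsf t=\sum_yT^yX+O(e^{-cn})$ in 2-norm. Commuting with $Q_k$ and letting $n\to\infty$ gives $\mathcal L_kX\simeq0$.

In case 1, the same trace identity gives $\mathsf t^\dagger\mathsf t=1+O(u^n)$. So $X_1$ is the density of $\partial_z\log\mathsf t$, order by order in $z$.

*Equation (11).* Let the auxiliary spin enter the chain at site $1-n$. Write $\tilde X_y$ and $\tilde\Psi$ for the corresponding finite versions of $T^yX$ and $\Psi$. The product rule gives
$$\partial_u\tilde\Psi=\sum_{y\le0}i[\tilde\Psi,\tilde X_y].$$

Let $G=\mathsf S+\sum_{1-n\le y\le0}S_y^z$. It commutes with $\mathsf M_n$ and with $\tilde X_y$ for $y\le0$. Moreover, $G-\tilde\Psi=\mathsf M_n^\dagger(G-\mathsf S)\mathsf M_n$ commutes with $\tilde X_y$ for $y>0$. Therefore
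$$\sum_yi[G,\tilde X_y]=\sum_{y>0}i[\tilde\Psi,\tilde X_y]=\sum_yi[\tilde\Psi,\tilde X_y]-\partial_u\tilde\Psi .$$
By (a), these sums converge exponentially in $|y|$, uniformly in $n$ and locally uniformly in $u$. The limit of the right side is $-\mathcal L_X\Psi-\partial_u\Psi$.

Modulo translations, the limit of the left side is $\sum_ji[\sum_{y\le j}S_y^z,X]=-\mathcal DX$. This proves Eq. (11). ∎

We also record that $\tau(G\tilde\Psi)=\tau(G\mathsf S)=2/3$ in case 2, with $\tau$ including the auxiliary space. By (a), this implies
$$\langle\sigma^z,\Psi_2\rangle=4/3. \tag{A1}$$

## Appendix B: Proof of Lemma 8

Put $Z_\epsilon=\epsilon\,\mathbf m^\dagger\mathsf S\,\mathbf m$. By Eq. (10), the main task is to bound $Z_\epsilon$ in $\mathcal H$ and identify its weak limit points.

*Uniform bound.* The terms of Eq. (8) are martingale differences for the algebras on $[-n,0]$, because $\mathbf b_{-n}$ is traceless. Their operator norms are at most $C(1-c\epsilon)^n$.

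The Ricard–Xu inequality [19] states that martingale differences $D_n$ satisfy $\|\sum_nD_n\|_4^2\le3\sum_n\|D_n\|_4^2$. Each component of $\mathbf m$ therefore has squared 4-norm at most $C/\epsilon$. In particular, $\|Z_\epsilon\|_2\le C$.

Let $\mathbb E_n$ trace out the sites $j>-n$. Number conservation and spin-flip symmetry give
$$\mathbb E_1(\mathbf m^\dagger\mathsf S\,\mathbf m)=\rho_1\,\mathbf m_{-1}^\dagger\mathsf S\,\mathbf m_{-1}+{\rm Re}(\rho_2\,m_{-1}^0),\qquad\mathbb E_1m^0=\rho\,m_{-1}^0 .$$
Here $\rho=-\sin^2z/d$ and $\rho_2$ is bounded. At $\epsilon=0$ we have $\rho_1=1-\omega/2$ and $|\rho|^2=1-\omega$. For small $\epsilon_0$, both $|\rho_1|$ and $|\rho|$ are thus at most $1-c$. Iterating,
$$\|\mathbb E_nZ_\epsilon\|_2\le Ce^{-cn}. \tag{B1}$$

The strings in $(\mathbb E_n-\mathbb E_{n+1})Z_\epsilon$ all end at site $-n$. Its $\mathcal H$-norm therefore equals its 2-norm. Summing over $n$ gives $\|Z_\epsilon\|\le C$.

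*Limit.* Pass to a sequence $\epsilon\to0$ along which the bounded Gram matrix $\varrho_{ki}=\epsilon\,\tau(\mathbf m_{(i)}^\dagger\mathbf m_{(k)})$ converges. Here $i,k$ label components.

For fixed $n$, write $\mathbf m=\mathsf L_0\cdots\mathsf L_{1-n}\mathbf m_{-n}+\mathbf r$. The remainder $\mathbf r$ is bounded and supported on $[1-n,0]$. After the sites $j\le-n$ are traced out, $Z_\epsilon$ therefore converges to ${\rm tr}_{\rm a}(\varrho\,\mathsf M_n^\dagger\mathsf S\,\mathsf M_n)$.

By Lemma 7(a), this tends to $({\rm tr}\,\varrho)\Psi_2$ as $n\to\infty$. So the expectation of $Z_\epsilon$ against each local operator converges to that of $({\rm tr}\,\varrho)\Psi_2$. Equation (B1) allows summation over translates, which gives weak convergence in $\mathcal H$.

Every weak limit point of $P\,{\rm Re}\,m^0$ is consequently a multiple of $P\Psi_2$. To fix the multiple, pair with the conserved density $\sigma^z$. Equation (7) gives
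$$\langle\sigma^z,m^0\rangle=\frac{g^2}d\sum_{n\ge0}\rho^n=1 .$$
Comparison with Eq. (A1) shows that the multiple is $3/4$ for every subsequence. ∎
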